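\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}
\newcommand{\tG}{\widetilde G}
\newcommand{\mm}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\ffi}{\varphi}

\begin{document}

\title[Littlewood's theorem in negative curvature]{Superharmonic functions on negatively curved manifolds\\ The sharp pinching for Littlewood's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the curvature bounds under which Littlewood's radial limit theorem holds on Hadamard manifolds of dimension $n\geq3$. If the sectional curvature lies in $[-b^2,-a^2]$ and $(n-2)b\leq(n-1)a$, every Green potential tends to zero along almost every geodesic ray, and the radial maximal function is of weak type. For every other pair of bounds we construct a closed manifold whose universal cover carries a smooth bounded potential that has no limit along almost every ray. In this second range we also find the critical integrability exponent of the Riesz density for radial convergence.
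\end{abstract}

\maketitle

\section{Introduction}

The boundary behavior of a positive superharmonic function on the disc is described by two classical theorems. By Fatou's theorem, its harmonic part has non-tangential limits almost everywhere. By Littlewood's theorem \cite{Li}, its potential part has radial limit zero almost everywhere, although it need not have non-tangential limits.

Let now $X$ be a Hadamard manifold of dimension $n\geq3$ whose sectional curvature satisfies $-b^2\leq K\leq-a^2<0$. Radii become geodesic rays, and ``almost everywhere'' refers to harmonic measure. Fatou's theorem has been known in this generality since the work of Anderson and Schoen \cite{AS} and Ancona \cite{An}. Our purpose is to decide whether Littlewood's theorem extends as well.

It does so for rank one symmetric spaces, by Lyons, MacGibbon and Taylor \cite{LMT}; see also Ullrich \cite{Ul} for the complex ball and \cite[Theorem 9.4.1]{St} for the real one. On harmonic manifolds, Dewan has studied exceptional sets for radial limits \cite{De1}, and non-tangential limits of potentials whose density is in a weighted $L^q$ space with $q>n/2$ \cite{De2}. On a general pinched manifold, bounded superharmonic functions have non-tangential limits if they are assumed to be Lipschitz (see \cite{BH2}). For arbitrary potentials on such manifolds, neither a proof nor a counterexample seems to have been known.

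In contrast with Fatou's theorem, the answer depends on the pinching. Littlewood's theorem holds on all manifolds with given bounds $a,b$ if and only if
$$\frac ba\leq\frac{n-1}{n-2}.$$
In dimension three, this is exactly quarter pinching.

The constant arises as follows. A ball of small radius $\rho$ has capacity of order $\rho^{n-2}$, and this has to be compared with the harmonic measure of its shadow. On a harmonic manifold, harmonic measure is the visual measure and the shadow has relative measure of order $\rho^{n-1}$. In general, rays may separate at rate $b$ while the Green function decays only at rate $(n-1)a$, which gives the bound $\rho^{(n-1)a/b}$. We show that these two extreme rates can almost occur together. For this we modify a hyperbolic metric in a thin tube around a closed geodesic. The rays inside the tube feel the new curvature, while the Green function hardly does.

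The main difficulty is the limiting case $(n-2)b=(n-1)a$, where this bound on shadows leads to a divergent integral. We prove that fast separation of rays forces the geodesic spheres to have excess mean curvature on average nearby, and that the Green function controls the total excess. This yields a Carleson measure estimate, which removes the divergence.

\medskip
The plan is the following. Section 2 contains the notation, the known facts that we use and the three main theorems. Section 3 gathers lemmas valid for any pinching. We prove the maximal inequality and Littlewood's theorem in section 4, and build the counterexamples in section 5. Section 6 deals with potentials that have a density.

\section{Setting and statement of the results}

\subsection{The manifold and its spheres}
Fix $o\in X$ and put $r=d(o,\cdot)$. We identify the sphere at infinity $\partial X$ with the unit sphere of $T_oX$, and write $\xi(t)=\exp_o(t\xi)$. Our results are invariant under scaling of the metric, so \emph{we take $a=1$ except in the statements of the three theorems}.

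\begin{notation}
The constants in $\lesssim$ and $\asymp$ depend on $n$, $b$ and on fixed auxiliary parameters, such as a radius $R$. In section 5 they may depend on the manifold.

For $t\geq1$, let $g_t$ be the Riemannian metric on $\partial X$ induced by $\xi\mapsto\xi(t)$. Its distance, volume and closed balls are denoted by $d_t$, $\sigma_t$ and $Q_t(\xi,\rho)$.
\end{notation}

The principal curvatures of the sphere $\{r=t\}$ lie between $\coth t$ and $b\coth bt$. Hence
\begin{equation}\label{dist}
e^{t-s}d_s\leq d_t\leq2e^{b(t-s)}d_s\qquad(1\leq s\leq t).
\end{equation}
We call
$$\ffi=\Delta r-(n-1)$$
the \emph{excess mean curvature}. It is non-negative, and it is bounded on $\{r\geq1\}$. Since all principal curvatures are at least $1$, none exceeds $1+\ffi$. Thus, for a tangent vector $V$ to $\partial X$ at $\xi$,
\begin{equation}\label{stretch}
|V|_{g_t}\leq\exp\Bigl(t-s+\int_s^t\ffi(\xi(l))\,dl\Bigr)|V|_{g_s}\qquad(1\leq s\leq t).
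\end{equation}

We will apply to the metrics $g_t$ the segment inequality of Cheeger and Colding \cite[Theorem 2.11]{CC}, in the following form.

\begin{fact}\label{segment}
Let $A_1,A_2$ be measurable subsets of a ball $B(p,\rho)$, $\rho\leq1$, in a complete Riemannian manifold with Ricci curvature bounded below. For every continuous $\Phi\geq0$,
$$\int_{A_1}\int_{A_2}\Bigl(\inf_\gamma\int_\gamma\Phi\Bigr)dx\,dy\leq C\rho\,(|A_1|+|A_2|)\int_{B(p,2\rho)}\Phi .$$
Here $\gamma$ ranges over the minimizing geodesics from $x$ to $y$, and $C$ depends only on the dimension and the Ricci bound.
\end{fact}

\subsection{The Green function and harmonic measure}
Let $G$ be the Green function of $-\Delta$ and put $\tG=\min(G,1)$. Let $\omega_x$ be the harmonic measure on $\partial X$ seen from $x$. We write
$$\omega=\omega_o,\qquad P(x,\cdot)=\frac{d\omega_x}{d\omega},\qquad G_t(\xi)=\tG(o,\xi(t)).$$
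The next fact comes from comparison with constant curvature and from Harnack's inequality.

\begin{fact}\label{green}
We have $G(x,y)\asymp d(x,y)^{2-n}$ if $d(x,y)\leq R$, and $G(x,y)\lesssim e^{-(n-1)d(x,y)}$ if $d(x,y)\geq1$. Moreover, $\tG(x,y)\asymp\tG(x,y')$ if $d(y,y')\leq R$.
\end{fact}

\begin{fact}\label{ancona}
For all $x,y,z\in X$ we have $\tG(x,y)\tG(y,z)\lesssim\tG(x,z)$. The two sides are comparable if $y$ lies on the segment $[x,z]$.
\end{fact}

The first assertion follows from Harnack's inequality and the maximum principle. The second is Ancona's inequality \cite{An}. In particular,
\begin{equation}\label{decay}
G_t(\xi)\lesssim e^{-(n-1)(t-s)}G_s(\xi)\qquad(s\leq t).
\end{equation}

\begin{fact}[\cite{AS,An}]\label{fatou}
We have $P(x,\xi)=\lim_{z\to\xi}G(x,z)/G(o,z)$. If $m$ is a finite positive measure on $\partial X$, then $\int P(\cdot,\xi)\,dm(\xi)$ converges non-tangentially, $\omega$-almost everywhere, to the density of the absolutely continuous part of $m$.
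\end{fact}

\begin{fact}[\cite{BH1}]\label{hemi}
For all $x\in X$ and $\xi\in\partial X$, $\ \omega_x\{\eta:\angle_x(\xi,\eta)\leq\pi/2\}\gtrsim1$.
\end{fact}

A \emph{potential} is a function $G\mu=\int G(\cdot,y)\,d\mu(y)\not\equiv\infty$ with $\mu\geq0$. Such a measure satisfies $\int\tG(o,y)\,d\mu(y)<\infty$. We use the Riesz decomposition and the domination principle (see \cite{He}).

\begin{fact}\label{domination}
Every superharmonic function $u\geq0$ is the sum of a potential and a non-negative harmonic function. It is a potential if it is bounded above by one. If $\nu\geq0$ has compact support, and $G\nu$ is finite and at most $u$ on this support, then $G\nu\leq u$ on $X$.
\end{fact}

\subsection{Radial limits}
\begin{definition}
The radial maximal function of $u\geq0$ is $\mm u(\xi)=\sup_{t\geq0}u(\xi(t))$.
\end{definition}

\begin{maintheorem}\label{A}
Assume that $-b^2\leq K\leq-a^2$ and $(n-2)b\leq(n-1)a$.
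\begin{enumerate}
\item There is a constant $C$, depending only on $n$, such that for every superharmonic $u\geq0$ and every $\lambda>0$,
$$\omega\{\mm u>\lambda\}\leq C\,\frac{u(o)}{\lambda}.$$
\item Every potential $u$ satisfies $\lim_{t\to\infty}u(\xi(t))=0$ for $\omega$-almost every $\xi$.
\item Every subharmonic function $u\not\equiv-\infty$ with a positive harmonic majorant has a finite radial limit $\omega$-almost everywhere.
\end{enumerate}
\end{maintheorem}

\begin{remark}
Take for $u$ the probability that Brownian motion hits an open set $E$. Then (1) bounds the harmonic measure of the radial projection of $E$ by a constant times $u(o)$. This is a projection theorem of the kind considered in \cite{LMT}.
\end{remark}

\begin{maintheorem}\label{B}
Assume that $(n-2)b>(n-1)a$. There is a closed $n$-manifold with $-b^2\leq K\leq-a^2$ whose universal cover $X$ has the following property. For every $o\in X$ there is a $\mathcal C^\infty$ potential $v$, with $0<v<1$, such that for $\omega$-almost every $\xi$,
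$$\liminf_{t\to\infty}v(\xi(t))=0\qquad\text{and}\qquad\limsup_{t\to\infty}v(\xi(t))=1.$$
\end{maintheorem}

\begin{remark}
These theorems concern the class of all manifolds with given bounds. An individual manifold with larger pinching may still satisfy Littlewood's theorem, as complex hyperbolic space does.
\end{remark}

Beyond the critical pinching, convergence can be recovered from an assumption on the Riesz measure. For $q\geq1$, let $\mathcal L^q$ be the set of measurable $f\geq0$ such that
$$\int_X(f+f^q)\,\tG(o,\cdot)<\infty .$$

\begin{maintheorem}\label{C}
Assume that $(n-2)b>(n-1)a$, and put
$$q_0=\frac12\Bigl(n-(n-1)\frac ab\Bigr)\in\Bigl(1,\frac n2\Bigr).$$
\begin{enumerate}
\item If $q>q_0$, $-b^2\leq K\leq-a^2$ and $f\in\mathcal L^q$, then $Gf$ has radial limit $0$ $\omega$-almost everywhere.
\item If $1\leq q<q_0$, there is a closed $n$-manifold with $-b^2\leq K\leq-a^2$ whose universal cover carries, for every $o$, a smooth $f\in\mathcal L^q$ such that for $\omega$-almost every $\xi$,
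$$\liminf_{t\to\infty}Gf(\xi(t))=0\qquad\text{and}\qquad\limsup_{t\to\infty}Gf(\xi(t))=\infty .$$
\end{enumerate}
\end{maintheorem}

\begin{remark}
We do not decide the case $q=q_0$ of theorem \ref{C}.
\end{remark}

\section{Preliminary lemmas}

\subsection{Balls at infinity}

\begin{lemma}\label{geom}
Let $t\geq1$ and $R>0$.
\begin{enumerate}
\item The curvature of $g_t$ is bounded independently of $t$, and $\sigma_t(Q_t(\xi,\rho))\asymp\rho^{n-1}$ for $\rho\leq R$.
\item We have $d(\xi(t),\eta(t))\leq d_t(\xi,\eta)$. The two sides are comparable when the left one is at most $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
The curvature bound follows from the Gauss equation. A unit speed geodesic $\gamma$ of the sphere $\{r=t\}$ has curvature at most $k=b\coth b$ in $X$. So the second derivative of $\frac12d(\gamma(0),\gamma(l))^2$ is at least $1-kl$, and closed geodesics of $g_t$ have length at least $1/k$. Klingenberg's lemma then bounds the injectivity radius from below, which gives the volume estimate.

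The first inequality in (2) is clear. Suppose that $d(\xi(t),\eta(t))\leq R$. If $t\geq R+1$, the segment $[\xi(t),\eta(t)]$ lies in $\{t-R\leq r\leq t\}$, and radial projection onto $\{r=t\}$ multiplies its length by at most $2e^{bR}$. If $t<R+1$, then $d_t(\xi,\eta)\asymp|\xi-\eta|\leq d(\xi(t),\eta(t))$, because $\exp_o$ does not decrease distances.
\end{proof}

If $\angle_{\xi(t)}(\xi,\eta)\leq\pi/2$, the triangle $o,\xi(t),\eta$ has an angle at least $\pi/2$ at $\xi(t)$. By comparison with the hyperbolic plane, $\xi(t)$ is then within distance $1$ of the ray to $\eta$, so that $d(\xi(t),\eta(t))\leq2$. Hence there is $R_0\geq1$ such that
\begin{equation}\label{half}
\{\eta:\angle_{\xi(t)}(\xi,\eta)\leq\pi/2\}\subset Q_t(\xi,R_0)\qquad(t\geq1).
\end{equation}

The next estimates are of a well-known type (compare \cite{KL,BH1}).

\begin{lemma}\label{shadow}
Let $t\geq1$ and $R>0$. Then:
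\begin{enumerate}
\item $\omega(Q_t(\xi,R))\asymp G_t(\xi)$;
\item $\omega(Q_t(\xi,\rho))\lesssim\rho^{(n-1)/b}G_t(\xi)$ for $\rho\leq R$, so that $\omega$ has no atoms;
\item $\tG(x,y)\lesssim P(x,\eta)\,\tG(o,y)$ for every $x\in X$ and every $y$ on the ray from $o$ to $\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y=\xi(t)$ and $\eta\in Q_t(\xi,R)$. For $l>t$, facts \ref{green} and \ref{ancona} give $\tG(o,\eta(l))\asymp G_t(\xi)\tG(y,\eta(l))$. Thus $P(y,\eta)\asymp1/G_t(\xi)$, and
$$\omega(Q_t(\xi,R))\asymp G_t(\xi)\,\omega_y(Q_t(\xi,R)).$$
With \eqref{half} and fact \ref{hemi}, this proves (1) for $R\geq R_0$. For smaller $R$, use $Q_t(\xi,R)\supset Q_{t+h}(\xi,R_0)$, where $e^h=R_0/R$.

For (2) we may assume $\rho\leq1$. By \eqref{dist}, $Q_t(\xi,\rho)\subset Q_T(\xi,2)$ with $T=t+\frac1b\log\frac1\rho$. Now apply (1) and \eqref{decay}.

For (3), let $z$ lie beyond $y$ on the ray. By fact \ref{ancona},
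$$\tG(x,y)\tG(o,z)\lesssim\tG(x,y)\tG(o,y)\tG(y,z)\lesssim\tG(o,y)\tG(x,z).$$
It remains to let $z$ tend to $\eta$.
\end{proof}

We will also use Vitali's covering argument.

\begin{lemma}\label{vitali}
Fix $R>0$ and consider a family of balls $Q_t(\xi,R)$, where the $t$ are positive integers. It has a countable disjoint subfamily $Q_{t_i}(\xi_i,R)$ such that every ball $Q_t(\xi,R)$ of the family is contained in some $Q_{t_i}(\xi_i,3R)$ with $t_i\leq t$.
\end{lemma}

\begin{proof}
For $t=1,2,\ldots$ in turn, select a maximal collection of balls of level $t$ that are disjoint from each other and from those already selected. Each collection is finite. Every ball of level $t$ meets a selected ball of level $t_i\leq t$, and $d_{t_i}\leq d_t$.
\end{proof}

\subsection{The excess mean curvature}
We first bound the total excess by means of the Green function.

\begin{lemma}\label{total}
For every $w\in X$,
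$$\int_X\tG(w,z)^2\,e^{(n-1)(r(z)-r(w))}\,\ffi(z)\,dz\lesssim1 .$$
\end{lemma}

\begin{proof}
Put $U=G(w,\cdot)$ and $V=e^{-(n-1)(r-r(w))}$. Away from $o$ and $w$ we have $\Delta U=0$ and $\Delta V=-(n-1)\ffi V$. Let
$$W=\frac{UV}{U+V}.$$
Since $(x,y)\mapsto xy/(x+y)$ is concave on the positive quadrant, the chain rule gives
$$-\Delta W\geq(n-1)\Bigl(\frac U{U+V}\Bigr)^2\ffi V\qquad\text{on }X\setminus\{o,w\}.$$
As $0<W\leq V$ and points are polar, $W$ extends to a superharmonic function on $X$. As $W\leq U$, it is a potential $G\mu$.

We claim that $\mu(X)\leq1$. Let $B$ be a closed ball and $\nu$ its equilibrium measure, so that $G\nu\leq1$ with equality on $B$. Then
$$\mu(B)\leq\int G\nu\,d\mu=\int W\,d\nu\leq\int U\,d\nu=G\nu(w)\leq1 .$$
It follows that $\int(U/(U+V))^2\ffi V\leq1$. Finally, $\tG(w,z)\lesssim e^{-(n-1)d(w,z)}\leq V(z)$, so
$$\frac U{U+V}\geq\frac{\tG(w,\cdot)}{\tG(w,\cdot)+V}\gtrsim\frac{\tG(w,\cdot)}V .$$
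The lemma follows.
\end{proof}

In the other direction, fast separation of rays produces a definite amount of excess. No modulus of continuity of the curvature is involved.

\begin{lemma}\label{local}
Fix $\eps>0$. Let $\tau\geq2$ and $0<\rho\leq1$, and suppose that
$$Q_{\tau-1}(\xi,e^{-1-\eps}\rho)\not\subset Q_\tau(\xi,\rho).$$
Then the set $Z=\{\zeta(l):\zeta\in Q_{\tau-1}(\xi,2\rho),\ \tau-1\leq l\leq\tau\}$ satisfies $\int_Z\ffi\gtrsim\rho^{n-1}$.
\end{lemma}

\begin{proof}
Choose $\eta$ with $d_{\tau-1}(\xi,\eta)\leq e^{-1-\eps}\rho$ and $d_\tau(\xi,\eta)>\rho$. Put $A_1=Q_{\tau-1}(\xi,c\rho)$ and $A_2=Q_{\tau-1}(\eta,c\rho)$. If $c=c(\eps,b)$ is small, both sets lie in $Q_{\tau-1}(\xi,\rho)$ and, by \eqref{dist},
$$d_\tau(\xi',\eta')-e\,d_{\tau-1}(\xi',\eta')\geq\tfrac12(1-e^{-\eps})\rho\qquad(\xi'\in A_1,\ \eta'\in A_2).$$
The function $\Phi(\zeta)=\int_{\tau-1}^\tau\ffi(\zeta(l))\,dl$ is bounded by a constant. If $\gamma$ is a minimizing geodesic of $g_{\tau-1}$ from $\xi'$ to $\eta'$, then \eqref{stretch} gives
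$$d_\tau(\xi',\eta')\leq e\int_\gamma e^{\Phi}\leq e\,d_{\tau-1}(\xi',\eta')+C\int_\gamma\Phi .$$
Hence $\int_\gamma\Phi\gtrsim\rho$. Fact \ref{segment} and lemma \ref{geom} now yield
$$\int_{Q_{\tau-1}(\xi,2\rho)}\Phi\,d\sigma_{\tau-1}\gtrsim\rho^{n-1}.$$
The left side is at most $\int_Z\ffi$, since $\sigma_l\geq\sigma_{\tau-1}$ for $l\geq\tau-1$.
\end{proof}

\section{The maximal inequality and Littlewood's theorem}

{\sl This section contains the proof of theorem \ref{A}.} Increasing $b$ if necessary, we assume that $b=\frac{n-1}{n-2}$. We fix
$$\eps=\frac1{2n},\qquad\rho_k=e^{-(1+\eps)k},\qquad\delta=(n-2)(b-1-\eps)=1-(n-2)\eps .$$

\subsection{A Carleson measure}
Fix an integer $s\geq1$. No constant below depends on it.

\begin{notation}
For an integer $T>s$, let $k(\xi,T)$ be the largest integer $k\in[0,T-s]$ such that
$$Q_{T-k}(\xi,\rho_k)\subset Q_{T-k+1}(\xi,\rho_{k-1})\subset\cdots\subset Q_T(\xi,1).$$
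Let $k^*(\xi,T)=\min\{k(\xi',T):d_T(\xi,\xi')<1\}$. This is a Borel function of $\xi$, since its sublevel sets are open. Finally put
$$h_T(\xi)=e^{(n-1)T}G_T(\xi),\qquad\alpha_T(\xi)=\frac{h_T(\xi)}{h_s(\xi)}\,e^{-\delta k^*(\xi,T)}.$$
\end{notation}

Thus $k(\xi,T)$ measures for how long before time $T$ the rays near $\xi$ have been separating slowly. By \eqref{decay}, $h_T\lesssim h_t$ whenever $t\leq T$.

\begin{lemma}\label{carleson}
For every integer $t>s$, every $\xi_0\in\partial X$ and every $R>0$,
$$\sum_{T\geq t}\int_{Q_t(\xi_0,R)}\alpha_T\,d\omega\lesssim G_t(\xi_0).$$
\end{lemma}

\begin{proof}
Write $Q=Q_t(\xi_0,R)$ and $w=\xi_0(t)$. Where $k^*(\xi,T)\geq T-t$ we have $\alpha_T\lesssim e^{-\delta(T-t)}$. These terms contribute at most $C\omega(Q)\lesssim G_t(\xi_0)$.

The other terms are the integrals of $\alpha_T$ over the sets
$$E_{\tau,k}=\{\xi\in Q:k^*(\xi,T)=k\},\qquad T=\tau+k,\quad\tau\geq t+1,\quad k\geq0 .$$
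Fix $\tau$ and $k$. Let $Y$ be the set of $\xi'\in Q_t(\xi_0,R+1)$ with $k(\xi',T)=k$. Every point of $E_{\tau,k}$ is within $d_T$-distance $1$ of a point of $Y$. Choose a maximal family $(\xi_i)$ in $Y$ whose mutual $d_\tau$-distances exceed $\rho_k$. The balls $Q_\tau(\xi_i,\rho_k)$ cover $Y$, and $Q_\tau(\xi_i,\rho_k)\subset Q_T(\xi_i,1)$ because $k(\xi_i,T)=k$. Therefore the balls $Q_T(\xi_i,2)$ cover $E_{\tau,k}$.

On $Q$ we have $h_s\gtrsim h_t\asymp h_t(\xi_0)$. So lemma \ref{shadow} gives
$$\int_{E_{\tau,k}}\alpha_T\,d\omega\lesssim e^{-\delta k}\sum_ie^{(n-1)(T-t)}\frac{G_T(\xi_i)^2}{G_t(\xi_0)}.$$
By \eqref{decay} and facts \ref{green} and \ref{ancona},
$$G_T(\xi_i)\lesssim e^{-(n-1)k}G_\tau(\xi_i)\asymp e^{-(n-1)k}G_t(\xi_0)\,\tG(w,\xi_i(\tau)).$$
Writing $\Psi(z)=\tG(w,z)^2e^{(n-1)(r(z)-t)}$, we obtain
\begin{equation}\label{cells}
\int_{E_{\tau,k}}\alpha_T\,d\omega\lesssim G_t(\xi_0)\,e^{-(\delta+n-1)k}\sum_i\Psi(\xi_i(\tau)).
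\end{equation}

Since $k<T-s$, the maximality of $k(\xi_i,T)$ means that $Q_{\tau-1}(\xi_i,\rho_{k+1})\not\subset Q_\tau(\xi_i,\rho_k)$. Lemma \ref{local} then provides sets $Z_i\subset\{\tau-1\leq r\leq\tau\}$ with $\int_{Z_i}\ffi\gtrsim\rho_k^{n-1}$. They have bounded diameter, so $\Psi\asymp\Psi(\xi_i(\tau))$ on $Z_i$. They also have bounded overlap by lemma \ref{geom}, since the $\xi_i$ are $c\rho_k$-separated for $d_{\tau-1}$. Hence
$$\sum_i\Psi(\xi_i(\tau))\lesssim e^{(n-1)(1+\eps)k}\int_{\tau-1\leq r\leq\tau}\Psi\ffi .$$
Now $\delta-(n-1)\eps=\frac3{2n}$, so \eqref{cells} becomes
$$\int_{E_{\tau,k}}\alpha_T\,d\omega\lesssim G_t(\xi_0)\,e^{-\frac{3k}{2n}}\int_{\tau-1\leq r\leq\tau}\Psi\ffi .$$
We sum over $k$ and $\tau$, and use lemma \ref{total}.
\end{proof}

\subsection{The energy of harmonic measure}

\begin{proposition}\label{energy}
For every integer $s\geq1$, every $R>0$ and every Borel set $F\subset\partial X$,
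$$\int_F\frac1{G_s(\xi)}\int_{F\cap Q_s(\xi,R)}\frac{d\omega(\eta)}{d_s(\xi,\eta)^{n-2}}\,d\omega(\xi)\lesssim\omega(F).$$
\end{proposition}

\begin{proof}
By lemma \ref{shadow}, the pairs with $d_s(\xi,\eta)>1$ contribute at most $C\omega(F)$, and the diagonal has measure zero. Let $I$ be the contribution of the remaining pairs.

For such a pair, let $T>s$ be the first integer with $d_T(\xi,\eta)>1$. Then $\eta\in Q_T(\xi,2e^b)$. If $k=k(\xi,T)$, we also have $\eta\notin Q_{T-k}(\xi,\rho_k)$, and so $d_s(\xi,\eta)\gtrsim e^{-b(T-k-s)}\rho_k$. As $(n-2)b=n-1$, this reads
$$d_s(\xi,\eta)^{2-n}\lesssim e^{(n-1)(T-s)}e^{-\delta k(\xi,T)}.$$
For given $\xi$ and $T$, the corresponding part of the inner integral, divided by $G_s(\xi)$, is thus bounded by a constant times
\begin{equation}\label{beta}
\frac{h_T(\xi)}{h_s(\xi)}\,e^{-\delta k(\xi,T)}\,\frac{\omega(F\cap Q_T(\xi,2e^b))}{G_T(\xi)} .
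\end{equation}
Put $R_1=2e^b+1$ and
$$f_T(\zeta)=\frac{\omega(F\cap Q_T(\zeta,R_1))}{\omega(Q_T(\zeta,R_1))}\leq1 .$$
If $\zeta\in Q_T(\xi,\frac12)$, then $k^*(\zeta,T)\leq k(\xi,T)$, so \eqref{beta} is at most $C\alpha_T(\zeta)f_T(\zeta)$. We average over these $\zeta$, using $\omega(Q_T(\xi,\frac12))\asymp G_T(\zeta)$, and then integrate over $\xi\in F$. Fubini's theorem gives
$$I\lesssim\sum_{T>s}\int\alpha_T(\zeta)f_T(\zeta)\frac{\omega(F\cap Q_T(\zeta,\frac12))}{G_T(\zeta)}\,d\omega(\zeta)\lesssim\sum_{T>s}\int\alpha_Tf_T^2\,d\omega .$$

We conclude as in the usual proof of Carleson's embedding theorem. For $\lambda>0$, apply lemma \ref{vitali} to the balls $Q_T(\zeta,R_1)$ with $T>s$ and $f_T(\zeta)>\lambda$. With lemmas \ref{carleson} and \ref{shadow}, this gives
$$\sum_{T>s}\int_{\{f_T>\lambda\}}\alpha_T\,d\omega\leq\sum_i\sum_{T\geq T_i}\int_{Q_{T_i}(\zeta_i,3R_1)}\alpha_T\,d\omega\lesssim\sum_i\omega(Q_{T_i}(\zeta_i,R_1))\leq\frac{\omega(F)}\lambda .$$
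Multiplying by $2\lambda$ and integrating over $0<\lambda<1$, we get $I\lesssim\omega(F)$.
\end{proof}

\subsection{Proof of theorem \ref{A}}
We lift harmonic measure along the rays to the level set of $u$, as in the classical proof of Hall's lemma. We then estimate the energy of the lifted measure for the Martin kernel, in the spirit of \cite{BPP}.

\begin{proof}[Proof of (1)]
We may assume that $u(o)\leq\lambda$. The sets $E=\{u>\lambda\}$ and $\{\mm u>\lambda\}$ are open. Let $F$ be a compact subset of the second one. There is a Borel function $t:F\to(0,\infty)$, with finitely many values, such that $p(\xi)=\xi(t(\xi))$ stays in a compact subset of $E$. For a Borel set $F'\subset F$, consider the potential
$$U_{F'}(x)=\int_{F'}\frac{G(x,p(\eta))}{G(o,p(\eta))}\,d\omega(\eta).$$
It satisfies $U_{F'}(o)=\omega(F')$.

\smallskip\noindent
{\bf Claim.} {\sl There is $C_0=C_0(n)$ such that $\int_FU_F(p(\xi))\,d\omega(\xi)\leq C_0\,\omega(F)$.}
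\smallskip

Assume the claim and let $F'=\{\xi\in F:U_F(p(\xi))\leq2C_0\}$. Then $\omega(F')\geq\frac12\omega(F)$. By lower semicontinuity,
$$U_{F'}\leq U_F\leq2C_0\leq2C_0\,u/\lambda$$
on the closure of $p(F')$, which contains the support of the Riesz measure of $U_{F'}$. By fact \ref{domination}, $U_{F'}\leq2C_0u/\lambda$ on $X$. Evaluating at $o$ gives $\omega(F)\leq4C_0u(o)/\lambda$, which proves (1).

\smallskip\noindent
{\sl Proof of the claim.} Write $x=p(\xi)=\xi(t)$ and $y=p(\eta)=\eta(t')$. If $d(x,y)\geq1$, then $G(x,y)/G(o,y)\lesssim P(x,\eta)$ by lemma \ref{shadow}. As $\int P(x,\cdot)\,d\omega=1$, these pairs contribute at most $C\omega(F)$.

Suppose now that $d(x,y)<1$, and let $s=\lceil t\rceil$. We check that
\begin{equation}\label{near}
d_s(\xi,\eta)\lesssim1\qquad\text{and}\qquad\frac{G(x,y)}{G(o,y)}\lesssim\frac{d_s(\xi,\eta)^{2-n}}{G_s(\xi)} .
\end{equation}
If $t\geq2$, then $d(\xi(t),\eta(t))\leq d(x,y)+|t-t'|\leq2d(x,y)$. So $d_s(\xi,\eta)\lesssim d(x,y)$ by lemma \ref{geom} and \eqref{dist}, while $G(o,y)\gtrsim G_s(\xi)$. This gives \eqref{near}. If $t<2$, then $G_s(\xi)\asymp1$, $d_s(\xi,\eta)\asymp|\xi-\eta|$ and $G(o,y)\asymp(t')^{2-n}$. In this case \eqref{near} follows from
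$$d(x,y)\geq|t\xi-t'\eta|\geq\tfrac12t'|\xi-\eta| .$$

Both $\xi$ and $\eta$ belong to $F_s=\{\zeta\in F:|\lceil t(\zeta)\rceil-s|\leq1\}$. By \eqref{near} and proposition \ref{energy}, the pairs with $d(x,y)<1$ contribute at most $C\sum_s\omega(F_s)\leq3C\omega(F)$.
\end{proof}

\begin{proof}[Proof of (2) and (3)]
Let $u=G\mu$, and let $\mu_R$ be the restriction of $\mu$ to $\{r>R\}$. The potential $G(\mu-\mu_R)$ tends to $0$ at infinity. Hence, by (1),
$$\omega\Bigl\{\xi:\limsup_{t\to\infty}u(\xi(t))>\lambda\Bigr\}\leq C\,\frac{G\mu_R(o)}\lambda .$$
The right side tends to $0$ as $R\to\infty$, which proves (2). Assertion (3) follows from (2) and facts \ref{fatou} and \ref{domination}.
\end{proof}

\section{Counterexamples beyond the critical pinching}

{\sl We now prove theorem \ref{B} and the second part of theorem \ref{C}.} Let $b>\frac{n-1}{n-2}$ and $1\leq q<q_0$, so that $(n-2q)b>n-1$. We fix $\beta$ and $\theta$ with
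\begin{equation}\label{choice}
1<\beta<b,\qquad n-1<\theta<(n-2q)\beta .
\end{equation}

\subsection{The manifold}
We change a warping function in a tube of a hyperbolic manifold, a device familiar from the work of Gromov and Thurston \cite{GT}. Here the tube is very thin.

\begin{proposition}\label{manifold}
There is a closed $n$-manifold $N$ with $-b^2\leq K\leq-1$, a lift $c$ of a closed geodesic to its universal cover $X$, and a number $\delta_0\in(0,1)$ such that:
\begin{enumerate}
\item $\tG(x,y)\gtrsim e^{-\theta d(x,y)}$ for all $x,y\in X$;
\item if $\gamma$ is a unit speed geodesic and $\gamma(l)$, $\gamma(l+1)$ are within distance $\delta_0$ of $c$, then every plane containing $\gamma'(l)$ has curvature at most $-\beta^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $(N,\bar g)$ be a closed hyperbolic $n$-manifold; these exist in every dimension \cite{Bo}. A shortest closed geodesic is simple. In Fermi coordinates around it,
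$$\bar g=d\rho^2+\cosh^2\!\rho\;dl^2+\sinh^2\!\rho\;g_{\mathbb S^{n-2}} .$$
The tube is closed up by a translation in $l$ combined with an isometry of $\mathbb S^{n-2}$.

Fix $m$ with $\beta^2<1+m<b^2$. For small $\eps>0$, choose a smooth $\chi:[0,\infty)\to[0,1]$, equal to $1$ near $0$ and to $0$ on $[\eps,\infty)$, with $|\rho\chi'(\rho)|\leq\eps$. A slowly varying function of $\log\rho$ will do. Define $\psi$ by $\psi'=m\rho\chi$ and $\psi(\eps)=0$. Let $g$ be obtained from $\bar g$ by replacing $\cosh\rho$ with $H=e^\psi\cosh\rho$. Near $\rho=0$, $\psi-m\rho^2/2$ is constant, so $g$ is a smooth metric on $N$.

The curvature operator of this doubly warped product is diagonal in an adapted frame. Its eigenvalues are $-1$ and the opposites of
\begin{align*}
\frac{H''}H&=1+\psi''+(\psi')^2+2\psi'\tanh\rho=1+m\chi+O(\eps),\\
\frac{H'}H\coth\rho&=1+m\chi\,\rho\coth\rho=1+m\chi+O(\eps).
\end{align*}
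Thus $1-O(\eps)\leq-K\leq1+m+O(\eps)$. The core of the tube is still a geodesic, and every plane containing its tangent has curvature exactly $-(1+m)$.

Since $\psi$ and $\psi'$ are $O(\eps)$, the difference $g-\bar g$ is $O(\eps)$ in the $\mathcal C^1$ norm. Fix $\theta_1\in(n-1,\theta)$. On the universal cover, let $D$ be the hyperbolic distance from a point $x$, and put $V=e^{-\theta_1D}$. There are $D_0\geq1$ and $c_0>0$, depending only on $n$ and $\theta_1$, such that
$$\Delta_{\bar g}V=\theta_1\bigl(\theta_1-(n-1)\coth D\bigr)V\geq c_0V\qquad\text{for }D\geq D_0 .$$
In this region the hyperbolic gradient and Hessian of $V$ are $O(V)$. Hence $\Delta_gV\geq0$ there if $\eps$ is small, uniformly in $x$. As $V$ vanishes at infinity, the maximum principle shows that the Green function of $g$ satisfies $G(x,\cdot)\gtrsim V$ for $D\geq D_0$.

Finally we multiply $g$ by a constant $1-O(\eps)$ in order to have $K\leq-1$. If $\eps$ is small, then $K\geq-b^2$ and $\theta_1D\leq\theta d(x,\cdot)$, which gives (1). The planes containing $c'$ have curvature at most $-(1+m)<-\beta^2$. If $\gamma(l)$ and $\gamma(l+1)$ are close to $c$, then $\gamma'(l)$ is close to a unit tangent vector of $c$. So (2) holds for small $\delta_0$, by continuity and periodicity along $c$.
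\end{proof}

\subsection{Small balls with large shadows}
For the rest of this section, $X$ is the manifold just constructed and $o\in X$ is arbitrary.

\begin{lemma}\label{small}
Let $t,L\geq1$ be integers and $\xi\in\partial X$. There are a closed set $S\subset Q_t(\xi,1)$ and a point $y$ with $r(y)\geq t$ such that every ray from $o$ to a point of $S$ meets $B(y,e^{-\beta L})$, and
$$\omega(S)\gtrsim e^{-\theta L}\,\tG(o,y),\qquad\tG(o,y)\asymp\omega(Q_t(\xi,1)).$$
The constants do not depend on $t$, $L$ or $\xi$.
\end{lemma}

\begin{proof}
The orbit of $c(+\infty)$ under $\pi_1(N)$ is dense in $\partial X$, and the unit tangent bundle of $N$ is compact. So there is $D_1$ with the following property: for all $x\in X$ and $\xi\in\partial X$, some translate $c_1$ of $c$ satisfies $d(x,c_1)<D_1$ and $\angle_x(\xi,c_1(+\infty))<\pi/2$.

Apply this with $x=\xi(t+h)$, where $e^h=2R_0$, and let $\eta=c_1(+\infty)$. By \eqref{half} and \eqref{dist},
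$$\eta\in Q_{t+h}(\xi,R_0)\subset Q_t(\xi,\tfrac12),\qquad d(\eta(t+h),c_1)\leq D_1+R_0 .$$
The ray to $\eta$ is asymptotic to $c_1$, and $K\leq-1$. Hence there is $T_0\geq h$, independent of $t$ and $\xi$, such that $d(\eta(l),c_1)\leq\delta_0/2$ for $l\geq t+T_0$. Put
$$s=t+T_0,\qquad T=s+L+1,\qquad y=\eta(s),\qquad S=Q_T(\eta,\delta_0/2).$$
Then $S\subset Q_t(\xi,1)$. By lemma \ref{shadow}, fact \ref{ancona} and proposition \ref{manifold},
$$\omega(S)\asymp G_T(\eta)\gtrsim e^{-\theta L}\,\tG(o,y),\qquad\tG(o,y)\asymp G_t(\xi)\asymp\omega(Q_t(\xi,1)).$$

Let $\zeta\in S$. For $s\leq l\leq T$, the point $\zeta(l)$ is within distance $\delta_0$ of $c_1$. Consider a non-zero normal Jacobi field $J$ along this ray with $J(0)=0$. Its length is increasing, and $|J|''\geq\beta^2|J|$ on $[s,s+L]$ by proposition \ref{manifold}. Therefore $|J(T)|\geq\cosh(\beta L)|J(s)|$, so that $g_s\leq4e^{-2\beta L}g_T$ on $S$. A minimizing geodesic of $g_T$ from $\eta$ to $\zeta$ stays in $S$, whence
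$$d(y,\zeta(s))\leq d_s(\eta,\zeta)\leq\delta_0e^{-\beta L}<e^{-\beta L}.$$
\end{proof}

\begin{lemma}\label{block}
For all $\eps,R,\lambda>0$, there is a smooth $f\geq0$, with compact support in $\{r>R\}$, such that
$$\int_X(f+f^q)\,\tG(o,\cdot)\leq\eps\qquad\text{and}\qquad\omega\{\mm(Gf)\geq\lambda\}\geq1-\eps .$$
\end{lemma}

\begin{proof}
Fix $L$ and put $\rho=e^{-\beta L}$. An open set $\Omega\subset\partial X$ is the union of the balls $Q_t(\xi,1)\subset\Omega$ with integer $t>R+2$. By lemmas \ref{vitali} and \ref{shadow}, finitely many disjoint ones have total measure $\gtrsim\omega(\Omega)$. So $\Omega$ contains finitely many disjoint sets $S$, as given by lemma \ref{small}, of total measure at least $c_L\omega(\Omega)$, where $c_L>0$ does not depend on $\Omega$.

Start with $\Omega=\partial X$, remove these closed sets, and repeat with the remainder. After finitely many steps we have disjoint sets $S_j$, with associated points $y_j$, such that
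$$\sum_j\omega(S_j)\geq1-\eps,\qquad\sum_j\tG(o,y_j)\lesssim e^{\theta L}\sum_j\omega(S_j)\leq e^{\theta L}.$$
Take a smooth $f$ with $0\leq f\leq A\rho^{-2}$, equal to $A\rho^{-2}$ on $\bigcup B(y_j,\rho)$ and supported in $\bigcup B(y_j,2\rho)$. By fact \ref{green}, $Gf\gtrsim A$ on each $B(y_j,\rho)$. So we can fix $A$, independently of $L$, in such a way that $\mm(Gf)\geq\lambda$ on $\bigcup S_j$. Then
$$\int_X(f+f^q)\,\tG(o,\cdot)\lesssim(A+A^q)\,\rho^{n-2q}\sum_j\tG(o,y_j)\lesssim(A+A^q)\,e^{(\theta-(n-2q)\beta)L}.$$
By \eqref{choice}, this is at most $\eps$ when $L$ is large.
\end{proof}

\subsection{The potentials}

\begin{proof}[Proof of theorem \ref{C} (2)]
We choose inductively radii $R_k\to\infty$, with $R_1=1$, and smooth functions $f_k\geq0$ supported in $\{R_k+1<r<R_{k+1}\}$, such that
\begin{enumerate}
\item[(a)] $\int(f_k+f_k^q)\tG(o,\cdot)\leq2^{-k}$ and $\omega\{\mm(Gf_k)\geq k\}\geq1-2^{-k}$;
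\item[(b)] $Gf_k\leq2^{-k}$ on $\{r\leq R_k\}$;
\item[(c)] $G(f_1+\cdots+f_k)\leq2^{-k}$ on $\{r=R_{k+1}\}$.
\end{enumerate}
Given $R_k$, lemma \ref{block} with a small enough $\eps$ gives (a), and also (b) in view of fact \ref{green}. Then (c) holds if $R_{k+1}$ is large.

The function $f=\sum f_k$ is smooth and belongs to $\mathcal L^q$, so $Gf$ is a smooth potential. By (b) and (c), $Gf\leq2^{1-k}$ on $\{r=R_{k+1}\}$, and its lower limit is $0$ along every ray. By (a) and the Borel--Cantelli lemma, $\mm(Gf)=\infty$ almost everywhere. Since $Gf$ is locally bounded, its upper limit is infinite along almost every ray.
\end{proof}

\begin{proof}[Proof of theorem \ref{B}]
Take $q=1$ in the above construction and put $v=1-e^{-Gf}$. This function is smooth and $0<v<1$. It is superharmonic, being an increasing concave function of $Gf$. Since $v\leq Gf$, it is a potential. Its lower and upper limits are $0$ and $1$ along almost every ray.
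\end{proof}

\section{Potentials with a density}

{\sl It remains to prove the first part of theorem \ref{C}.}

\begin{proof}[Proof of theorem \ref{C} (1)]
Let $f\in\mathcal L^q$ with $q>q_0$. By fact \ref{green}, $Gf\lesssim u_1+u_2$, where
$$u_1(x)=\int_X\tG(x,y)f(y)\,dy,\qquad u_2(x)=\int_{B(x,1)}d(x,y)^{2-n}f(y)\,dy .$$

Let $m_R$ be the image, under radial projection to $\partial X$, of the measure $\tG(o,y)f(y)\,dy$ restricted to $\{r>R\}$. The part of $u_1$ coming from $\{r\leq R\}$ tends to $0$ at infinity. By lemma \ref{shadow} (3), the other part is at most $C\int P(x,\eta)\,dm_R(\eta)$. Fact \ref{fatou} therefore gives
$$\int\limsup_{t\to\infty}u_1(\xi(t))\,d\omega(\xi)\lesssim m_R(\partial X),$$
and this tends to $0$ as $R\to\infty$.

For $u_2$, the hypothesis $q>q_0$ allows us to choose $\kappa$ with
$$\max(0,n-2q)<\kappa<\frac{n-1}b .$$
Since $(n-2-\kappa/q)\frac q{q-1}<n$, H\"older's inequality yields
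$$u_2(x)^q\lesssim\int_{B(x,1)}d(x,y)^{-\kappa}f(y)^q\,dy .$$
Let $D(y,\xi)$ be the distance from $y$ to the ray from $o$ to $\xi$. If $y=\eta(l)$ with $l\geq1$ and $D(y,\xi)<1$, then $d(y,\xi(l))\leq2D(y,\xi)$, so $d_l(\xi,\eta)\lesssim D(y,\xi)$ by lemma \ref{geom}. As $\kappa<(n-1)/b$, lemma \ref{shadow} (2) gives
$$\int_{\{\xi\,:\,D(y,\xi)<1\}}D(y,\xi)^{-\kappa}\,d\omega(\xi)\lesssim\tG(o,y).$$
By Fubini's theorem, for $R\geq2$,
$$\int\sup_{t\geq R}u_2(\xi(t))^q\,d\omega(\xi)\lesssim\int_{r\geq R-1}f^q\,\tG(o,\cdot).$$
This also tends to $0$ as $R\to\infty$. Thus $u_1$ and $u_2$ have radial limit $0$ almost everywhere, and so does $Gf$.
\end{proof}

\end{document}
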